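\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\newtheorem{maintheorem}[question]{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limits of pluri--tangent planes to surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a general surface of degree $d$ in $\P^3$ degenerate to a union of general surfaces of any degrees, for instance to $d$ planes. We determine the limits of its tangent, bitangent and tritangent planes, with all multiplicities in closed form. This extends the theorem of Ciliberto and Dedieu on quartics degenerating to a tetrahedron. We also (i) count nodal plane curves of degree $d$ through $d(d-1)$ points on a curve of degree $d-1$, and prove for all $d\geqslant 4$ that (ii) the curves of binodal and of cuspidal plane sections of a general surface are irreducible, and (iii) the tritangent planes have full symmetric monodromy.
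\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section*{Introduction}

This paper is concerned with the following form of a question of Ciliberto and Dedieu \cite{CD}.

\begin{question}\label{quest}
Let $S_t=\{F=tG\}$ be a pencil of surfaces of degree $d$ in $\P^3$, with $G$ general. For $1\leqslant\delta\leqslant3$, let $V_\delta(S_t)\subset\check\P^3$ be the closure of the set of planes cutting $S_t$ in a $\delta$--nodal curve. What is the limit cycle $\fV_\delta$ of $V_\delta(S_t)$ for $t\to0$?
\end{question}

The basic tool is due to Caporaso and Harris \cite{CH} and to Ran \cite{Ran}, see also \cite{GK}: a contact of order $m$ with a double curve of $S_0$ absorbs $m-1$ nodes, with multiplicity $m$. It does not apply to planes which contain a triple point, a double curve or a component of $S_0$. The case $\delta=1$ with two components is treated in \cite{Galati} and \cite[Lecture I, \S6]{Lectures}. In \cite{CD}, the question is answered completely when $d=4$ and $S_0$ is a tetrahedron or a Kummer surface. We know of no complete answer for a reducible $S_0$ when $d\geqslant5$ and $\delta\geqslant2$.

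We answer Question \ref{quest} when
\[
S_0=X_1\cup\dots\cup X_r
\]
is a union of general surfaces of arbitrary degrees $d_1,\dots,d_r$, with $d=\sum d_i\geqslant3$. We call \emph{faces} the $X_i$ which are planes, \emph{edges} the double curves $R_{ij}=X_i\cap X_j$ which are lines, and \emph{base points} the zeros of $G$ on the double curves. We set
\[
\eps_d=8(d-2)(d-3).
\]
For a union of planes the result is as follows.

\begin{maintheorem}\label{T:planes}
Let $S_0$ be a union of $d\geqslant3$ general planes. Mark the base points with weight $1$ and the triple points with weight $3$. Then $\fV_\delta$ consists of:
\begin{itemize}
\item[$(\delta=1)$] the planes through a marked point, the multiplicity being its weight;
\item[$(\delta=2)$] the pencils of planes through two marked points not on a common edge, the multiplicity being the product of their weights, and the pencils of planes through an edge, with multiplicity $\eps_d$;
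\item[$(\delta=3)$] the planes containing three marked points and no edge, the multiplicity being the product of the three weights; the planes, other than faces, spanned by an edge and a marked point, the multiplicity being $\eps_d$ times the weight of the point; and the $d$ faces, each with multiplicity
\[
\tfrac1{48}(d-2)\bigl(125d^5-575d^4-791d^3+6391d^2-5462d-3288\bigr).
\]
\end{itemize}
\end{maintheorem}

For $d=4$ an edge counts $16$ times and a face $304$ times, and this is the tetrahedron theorem of \cite{CD}. When the components are not all planes, new limits appear at the triple points.

Let $H$ be a plane which is not a face. Consider the points $p\in H\cap S_0$ which do not lie on an edge contained in $H$. We call $p$ \emph{special} if it is a base point or a triple point, or if $H$ is tangent at $p$ to some $X_i$ or $R_{ij}$. Let $C_i=H\cap X_i$. We single out the following types of special points, each with a \emph{codimension} $c$ and a \emph{weight} $w$.

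\begin{center}
\begin{tabular}{c|p{7.4cm}|c|c}
type & the curves $C_i$ through $p$ & $c$ & $w$\\ \hline
$\mathsf N$ & one curve, with a node & $1$ & $1$\\
$\mathsf B$ & two smooth transverse curves, and $G(p)=0$ & $1$ & $1$\\
$\mathsf T_m$ & two smooth curves with contact of order $m\geqslant2$ & $m-1$ & $m$\\
$\mathsf P_m$ & three smooth curves, with pairwise intersection multiplicities $m,1,1$ & $m$ & $2m+1$\\
$\mathsf Q$ & three curves forming an ordinary quadruple point & $3$ & $16$
\end{tabular}
\end{center}
In the last three rows we require $G(p)\neq0$. Thus $\mathsf P_m$ is a contact of order $m$ with a double curve at a triple point, and $\mathsf Q$ is a tangency with a component at a triple point. We say that $H$ is \emph{ordinary} if all its special points are of these types. In that case $c(H)$ is the sum of their codimensions and $w(H)$ is the product of their weights.

\begin{maintheorem}\label{T:main}
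Let $S_0$ be a union of general surfaces of degrees $d_1,\dots,d_r$, with $d=\sum d_i\geqslant3$, and let $1\leqslant\delta\leqslant3$. The components of $\fV_\delta$ are those of the closures of the following sets, each of which is empty or of pure codimension $\delta$:
\begin{itemize}
\item[(i)] the ordinary planes $H$ containing no edge, with $c(H)=\delta$; the multiplicity is $w(H)$;
\item[(ii)] the ordinary planes $H$ containing an edge, with $c(H)=\delta-2$; the multiplicity is $\eps_d\,w(H)$;
\item[(iii)] if $\delta=3$, the faces; the multiplicity is the number $N_3(K)$ of Theorem \ref{T:curves}, where $K$ is the curve cut on the face by the other components.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}\label{T:curves}
Let $K=\{h=0\}$ be a union of general plane curves, of total degree $e=d-1\geqslant2$, with $\nu$ nodes and $\lambda$ line components. Let $g$ be a general form of degree $d$. The linear forms $L$ such that $\{Lh=g\}$ is $\delta$--nodal fill a subvariety of codimension $\delta$ of $\C^3$, whose degree $N_\delta(K)$ is given by
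\[
N_1=\alpha_1,\qquad N_2=\tfrac12(\alpha_1^2+\alpha_2),\qquad
N_3=\tfrac16(\alpha_1^3+3\alpha_1\alpha_2+\alpha_3),
\]
where
\begin{gather*}
\alpha_1=3e^2-e-\nu,\qquad \alpha_2=-31e^2+27e+7\nu,\\
\alpha_3=864e^2-1358e+450-158\nu-4\lambda(2e-3)(2e-5)(2e-7).
\end{gather*}
\end{maintheorem}

The curves $\{Lh=g\}$ are the curves of degree $d$ which pass through the $d(d-1)$ points $\{h=g=0\}$ and do not contain $K$. For a triangle one recovers the numbers $21$, $132$, $304$ of \cite{CD}, where the extension to more lines is proposed.

\medskip
The method of \cite{CD} is to build a semistable model, to find components of the limit on it, and to show that none is missing by comparison with Salmon's formulae for $\deg V_\delta(S_t)$. Its authors ask for a direct proof. We work instead in a fixed plane, with the curves $f_1\cdots f_r=tg$, and let all the forms vary. A topological argument bounds the number of nodes which can tend to a given point, and a dimension count then gives the complete list of components. Salmon's formulae are not used. The only global enumerative input, besides the Pl\"ucker formulae, is the degree of the variety of trinodal plane curves. It serves only to evaluate $N_3(K)$.

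Question \ref{quest} remains open for an arbitrary $S_0$. We do not treat non--reduced surfaces or isolated singularities, nor the conjecture of \cite{CD} on the existence of good models.

\medskip
We finally extend to all degrees the two other topics of \cite{CD}, by a short argument independent of the degeneration.

\begin{maintheorem}\label{T:irr}
Let $S\subset\P^3$ be a general surface of degree $d\geqslant4$.
\begin{itemize}
\item[(i)] The curve of binodal plane sections and the curve of cuspidal plane sections of $S$ are irreducible.
\item[(ii)] As $S$ varies, the monodromy group of its tritangent planes is the full symmetric group.
\end{itemize}
\end{maintheorem}

Part (i) is conjectured in \cite[\S9.1]{CD}, where the binodal case is proved for $d=4$. Part (ii) is due to Zhan \cite{Zhan} for $d=4$, see also \cite{Saini}. For general $d$, both are listed as open in \cite[Lecture I, Question 2.1]{Lectures}.

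\medskip
In \S\ref{S:universal} we state a universal version of Theorem \ref{T:main} for plane curves. It is proved in \S\S\ref{S:tame} and \ref{S:double}, using three elementary counts from \S\ref{S:aux}. Theorems \ref{T:planes} and \ref{T:main} are deduced in \S\ref{S:surfaces}. Theorems \ref{T:curves} and \ref{T:irr} are proved in \S\ref{S:curves} and \S\ref{S:irr}.

\section{Conventions}\label{conv}

The ground field is $\C$. Throughout, $d\geqslant3$ and $1\leqslant\delta\leqslant3$. A curve is \emph{$\delta$--nodal} if it has $\delta$ nodes and no other singularity. We do not require it to be irreducible. This makes no difference for plane sections of a general surface of degree at least $4$, which contains no line.

The \emph{limit} of a family of reduced varieties parametrized by $t\neq0$ is the cycle of the fibre over $0$ of the closure of the family.

We write $\cS_n$ for the space of ternary forms of degree $n$. The forms defining $\delta$--nodal curves make up a smooth locally closed cone $\Sigma_\delta\subset\cS_d$ of pure codimension $\delta$. A plane scheme of length at most $4$ imposes independent conditions on $\cS_n$ if $n\geqslant3$. It also does so if $n=2$, unless it has length $4$ and lies on a line.

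\section{The universal limit Severi variety}\label{S:universal}

\subsection{Setting}

A \emph{configuration} is a point $(g;f_1,\dots,f_r)$ of
\[
\cA=\cS_d\times\cS_{d_1}\times\dots\times\cS_{d_r}.
\]
We set $C_0=\{g=0\}$, $C_i=\{f_i=0\}$, $f=f_1\cdots f_r$ and $C=\{f=0\}$. The phrase ``the curves $C_i$'' always refers to $i\geqslant1$.

For $t\neq0$ the map $\cA\to\cS_d$ given by $f-tg$ is smooth. Let $W_{\delta,t}$ be the preimage of the closure of $\Sigma_\delta$, and let
\[
\fW_\delta=\sum m_\cZ\,[\cZ]
\]
be the limit of the $W_{\delta,t}$. It is a cycle of codimension $\delta$ in $\cA$. To compute $m_\cZ$, one chooses a local retraction of $\cA$ onto $\cZ$ at a general point of $\cZ$. Then $m_\cZ$ is the number of points of $W_{\delta,t}$, for small $t\neq0$, in a general fibre of the retraction.

\begin{lemma}\label{l:pullback}
Let $Y$ and $B$ be smooth irreducible varieties, $\rho:Y\times B\to\cA$ a smooth morphism, and $b\in B$ a general point. For small $t\neq0$, the scheme $\rho_b^{-1}(W_{\delta,t})$ is reduced, and the points giving $\delta$--nodal curves are dense in it. Its limit is $\sum m_\cZ[\rho_b^{-1}(\cZ)]$. Each $\rho_b^{-1}(\cZ)$ is empty or reduced of pure codimension $\delta$, and the preimage of any dense open subset of $\cZ$, fixed in advance, is dense in it.
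\end{lemma}

\begin{proof}
The corresponding statements on $Y\times B$ hold because $\rho$ is smooth. They pass to the generic fibre over $B$ by localization. They then hold on a general fibre by generic flatness and, the characteristic being zero, generic reducedness.
\end{proof}

\subsection{Description of the limit}

\begin{definition}
A configuration is \emph{tame} if $C$ is a reduced curve and, at each point $p$, the differentials of those $f_i$ which vanish at $p$ satisfy at most one linear relation.

A configuration \emph{has a double line} $R$ if, after renumbering, $C_1=C_2=R$ is a line, $(f_3,\dots,f_r)$ is tame, and $C'=C_3+\dots+C_r$ meets $R$ in $d-2$ distinct points. These configurations form a subvariety $\cE\subset\cA$ of codimension $2$. For them we write $h=f_3\cdots f_r$, $h_0=h|_R$ and $g_0=g|_R$.
\end{definition}

A \emph{crossing} is a point lying on exactly two curves $C_i$, which are smooth and transverse there. In both cases of the definition, a singular point $p$ of $C$, not on $R$, is \emph{special} unless it is a crossing with $g(p)\neq0$. Ordinary configurations and their numbers $c$ and $w$ are defined by the table of the introduction, with $g$ in place of $G$.

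We let $\Delta_j$ be the set of binary forms, of a given degree, which are divisible by the square of a form of degree $j$.

\begin{theorem}\label{T:universal}
\begin{itemize}
\item[(i)] The ordinary tame configurations with $c=\delta$ form a set of pure codimension $\delta$. The components of its closure are exactly the components of $\fW_\delta$ with tame general point, and they have multiplicity $w$.
\item[(ii)] The ordinary configurations in $\cE$ with $c=\delta-2$ form a set of pure codimension $\delta$ in $\cA$. The components of its closure occur in $\fW_\delta$ with multiplicity $\eps_dw$.
\item[(iii)] Other components with general point in $\cE$ exist only for $\delta=3$. At their general points, either $h_0$ and $g_0$ have a common zero, or $l^2h_0+g_0\in\Delta_3$ for some linear form $l$. Counted with multiplicities, they meet a general line $\{(g+\eta g';f_1,\dots,f_r)\}_{\eta\in\C}$ of $\cE$ in
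\[
\eps'_d=32\binom{d-3}3+2(d-2)\eps_{d-1}
\]
points.
\item[(iv)] If $d_1=1$, the subspace $\{f_1=0\}$ has multiplicity $N_3(K)$ in $\fW_3$, where $K$ is a union of general curves of degrees $d_2,\dots,d_r$.
\end{itemize}
\end{theorem}

Part (iv) is immediate. Fix $g,f_2,\dots,f_r$ general and put $h=f_2\cdots f_r$. By Kleiman's transversality theorem for the group of translations of $\cS_d$, the affine space $\cS_1h-g$ is transverse to $\Sigma_\delta$, and misses the boundary of $\Sigma_3$. Now $f_1h-tg$ is trinodal exactly when $f_1=tL$ with $Lh-g$ trinodal. This gives $N_3(K)$ values of $f_1$, all tending to $0$.

\section{Auxiliary results}\label{S:aux}

The first lemma is the characterization of Chebyshev polynomials which underlies the multiplicity of a tacnode in \cite{CH,Ran}.

\begin{lemma}\label{l:cheb}
Let $N\geqslant2$ and $t\neq0$. There are exactly $N$ polynomials $P=s^N+a_2s^{N-2}+\dots+a_N$ such that $P^2+t$ is divisible by the square of a polynomial of degree $N-1$. They have the parity of $N$, and $P^2+t$ has $N-1$ double roots and two simple ones.
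\end{lemma}

\begin{proof}
Write $P^2+t=DU^2$, with $D$ and $U$ monic and $\deg D=2$. Since $(P+U\sqrt D)(P-U\sqrt D)=-t$, the polynomial $D$ is not a square. After a translation, $D=s^2-4\gamma$ with $\gamma\neq0$. Put $s=u+\gamma/u$. The two factors become units of $\C[u^{\pm1}]$, exchanged by $u\mapsto\gamma/u$. So they are $2u^N$ and $2(\gamma/u)^N$, and
\[
P(u+\gamma/u)=u^N+(\gamma/u)^N,\qquad 4\gamma^N=-t .
\]
Here $P=s^N-N\gamma s^{N-2}+\cdots$. Thus the translation was trivial, and the $N$ values of $\gamma$ give distinct solutions. The last assertion follows from $P^2+t=(u^N-(\gamma/u)^N)^2$.
\end{proof}

In the next proof we parametrize a rational curve by means of the divisors of two units, as is customary in tropical enumeration, cf.\ \cite{Shustin}.

\begin{lemma}\label{l:16}
Let $q=y^2+\kappa yz+z^2$ with $\kappa$ general. Exactly $16$ of the affine curves $yz(q+a_1y+a_2z+a_3)=1$ are trinodal.
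\end{lemma}

\begin{proof}
Write $q=(y-\varrho z)(y-z/\varrho)$. These quartics are smooth at their four points at infinity. They contain no line, since $y$ and $z$ cannot both be nowhere zero on an affine line. So a trinodal one is irreducible and rational. On its normalization, each of $y$ and $z$ has a triple zero at one of the four points at infinity and simple poles at the others. For a suitable coordinate $s$ we therefore have
\begin{equation}\label{eq:param}
y=\frac{\alpha s^3}{D(s)},\qquad z=\frac{\alpha}{sD(s)},\qquad
D=(s-s_1)(s-s_2),\quad s_1^4=\varrho,\quad s_2^4=\varrho^{-1}.
\end{equation}
This coordinate is unique up to a fourth root of unity.

Conversely, \eqref{eq:param} maps $\P^1$ birationally onto a quartic with leading form $yzq$, which does not meet the axes in the affine plane. Its equation is thus $yz(q+a_1y+a_2z+a_3)=a_4$, where $a_4\neq0$ is proportional to $\alpha^4$. There are $4\cdot4\cdot4$ triples $(s_1,s_2,\alpha)$ with $a_4=1$, hence $16$ curves.

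It remains to see that they are nodal. Two parameters have the same image when they are $s$ and $\zeta s$, with $\zeta^4=1$ and $D(s)=\zeta D(\zeta s)$. For $\zeta=-1$ we get one pair, given by $s^2=-s_1s_2$. For $\zeta=i$ we get two pairs, given by
\[
(1+i)s^2-2(s_1+s_2)s+(1-i)s_1s_2=0 .
\]
Since $s_1/s_2$ is general, the three values of $y/z=s^4$ are distinct. So the quartic has three singular points, each with at least two branches, and they are nodes.
\end{proof}

\begin{lemma}\label{l:binary}
Let $h_0$ be a binary form of degree $n-2\geqslant0$ with distinct roots, and let $g_0,g_0'$ be general of degree $n$.
\begin{itemize}
\item[(i)] The form $l^2h_0+g_0$ lies in $\Delta_2$ for exactly $\eps_n$ linear forms $l$, and never in $\Delta_3$.
\item[(ii)] If $n\geqslant3$, the form $l^2h_0+g_0+\eta g_0'$ lies in $\Delta_3$ for exactly $32\binom{n-3}3$ pairs $(l,\eta)$.
\end{itemize}
These intersections are transverse, and take place at general points of $\Delta_2$ and $\Delta_3$ respectively.
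\end{lemma}

\begin{proof}
If $n<2j$, then $\Delta_j=\{0\}$ and it is not met. Otherwise $\Delta_j$ is the cone over a birational image of $\P^j\times\P^{n-2j}$ by forms of bidegree $(2,1)$. So it has codimension $j$ and degree $2^j\binom{n-j}j$.

Our forms cover twice an affine quadric of dimension $j=2$ in (i), and $j=3$ in (ii). Its points at infinity are the forms $l^2h_0$, resp.\ $l^2h_0+\eta g'_0$. They are not in $\Delta_j$, because $h_0$ has distinct roots and $g_0'$ is general. Since $g_0$ is general, the lemma follows from Kleiman's theorem for translations and B\'ezout's theorem. The count is $2\cdot2\cdot2^j\binom{n-j}{j}$.
\end{proof}

\section{Tame configurations}\label{S:tame}

The arguments of this section do not use the equality $d=\sum d_i$. The local ones apply to any holomorphic $g$.

\subsection{A dimension count}

Fix a tame configuration and a singular point $p$ of $C$, lying on $C_1,\dots,C_k$, say. The first order deformations of this $k$--tuple of germs form the module
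\[
T_p=\Bigl(\bigoplus_{i\leqslant k}\O_{C_i,p}\Bigr)\Big/
\bigl\{(\vartheta f_1,\dots,\vartheta f_k):\vartheta\text{ a germ of vector field}\bigr\}.
\]
Tameness means that $T_p$ is cyclic. The map $(\phi_i)\mapsto\sum\phi_if/f_i$ identifies $T_p$ with the quotient of $J_p=(f/f_1,\dots,f/f_k)$ by the Tjurina ideal of $C$. The ideal $J_p$ contains the conductor and has colength $\sum_{i<j}(C_i\cdot C_j)_p$.

We use the following facts \cite{Wahl,DH}. The equisingular deformations of $(C,p)$ form a smooth stratum. Its tangent space is given by an ideal $I_p^{es}$, which lies between the Tjurina ideal and the conductor. The colength of $I_p^{es}$ is the Milnor number for a simple singularity, and is $8$ for an ordinary quadruple point $X_9$. Hence
\[
c_p=\dim J_p/I_p^{es}
\]
is the codimension of the equisingular stratum among the deformations of the $k$--tuple.

Let $\delta_p$ and $r_p$ be the delta invariant and the number of branches of $(C,p)$, and put $\gamma_p=\delta_p-r_p+1$. The points with $c_p\leqslant3$ are as follows. If $k=1$, they are $A_1,A_2,A_3$, with $c_p=1,2,3$ and $\delta_p=1,1,2$. If $k\geqslant2$, they are:
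\begin{equation}\label{eq:list}
\begin{array}{c|cccc|cc}
 &\multicolumn{4}{c|}{k=2}&\multicolumn{2}{c}{k=3}\\
(C,p)&A_{2m-1}\ (m\leqslant4)&D_4&D_5&D_6&D_{2m+2}\ (m\leqslant3)&X_9\\ \hline
c_p&m-1&2&3&3&m&3\\
\gamma_p&m-1&1&2&2&m&3
\end{array}
\end{equation}
Indeed, tameness gives $k\leqslant3$, with $k-1$ of the curves smooth and transverse. If the remaining curve is smooth, we get $A_{2m-1}$ or $D_{2m+2}$. Suppose it is singular. For $k=3$ the general case is $X_9$, which has codimension $3$. For $k=2$ the general case is $D_4$. It degenerates in codimension one in two ways: the node becomes a cusp ($D_5$), or one of its branches becomes tangent to the smooth curve ($D_6$). All further degenerations have $c_p\geqslant4$.

We also record the conditions imposed on $g$. Put $b_p=0$ if $k=1$ or $g(p)\neq0$. Otherwise put $b_p=3$ if $dg(p)=0$, put $b_p=2$ if $C_0$ is smooth at $p$ and tangent to a curve $C_i$ smooth at $p$, and put $b_p=1$ in the remaining cases.

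\begin{lemma}\label{l:codim}
\begin{itemize}
\item[(i)] For a tame configuration, $\bigoplus\cS_{d_i}$ maps onto every quotient module of $\bigoplus_pT_p$ of length at most $4$.
\item[(ii)] If the general point of an irreducible subvariety $\cZ\subset\cA$ is tame, then at that point
\[
\operatorname{codim}\cZ\geqslant\min\Bigl(4,\ \sum\nolimits_p(c_p+b_p)\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quotient is cyclic, so it is isomorphic to $\O_Z$ for a plane scheme $Z$ of length at most $4$. Suppose that a non--zero linear form on it kills the image. Its restriction to the $i$--th summand is a linear form $\xi_i$ on germs of functions. Let $Z_i\subset Z\cap C_i$ be defined by the largest ideal killed by $\xi_i$.

If $\xi_i\neq0$, then $Z_i$ fails to impose independent conditions on $\cS_{d_i}$. By \S\ref{conv}, we have $d_i\leqslant2$, and $Z_i$ has length at least $3$ and lies on a line contained in $C_i$. Two distinct lines cannot both meet $Z$ in length at least $3$. Since $C$ is reduced, only one $\xi_i$ is non--zero.

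The relations defining $T_p$ now give $\xi_i(\vartheta f_i)=0$ for all $\vartheta$. So $Z_i$ lies in the singular scheme of the reduced line or conic $C_i$. That scheme has length at most $1$, a contradiction.

(ii) Let $\cZ'$ be the projection of $\cZ$ to $\bigoplus\cS_{d_i}$. The curves $C$ are equisingular along a dense open subset of $\cZ'$. There, the tangent space of $\cZ'$ maps to zero in $\bigoplus J_p/I^{es}_p$. By (i), $\cZ'$ has codimension at least $\min(4,\sum c_p)$. On a general fibre of $\cZ\to\cZ'$, the form $g$ vanishes on one of finitely many schemes of length $\sum b_p$. As $d\geqslant3$, this imposes at least $\min(4,\sum b_p)$ conditions.
\end{proof}

\subsection{The number of nodes absorbed by a point}

\begin{lemma}\label{l:bound}
Assume $c_p+b_p\leqslant3$. Consider a sequence of nodal curves $\{f^*=tg^*\}$, where $t\neq0$ tends to $0$ and $(g^*;f_1^*,\dots,f_r^*)$ tends to our configuration. If $n$ of their nodes tend to $p$, then $n\leqslant c_p+b_p$. If $n=c_p+b_p>0$, then $p$ has one of the types $\mathsf N,\mathsf B,\mathsf T_m,\mathsf P_m,\mathsf Q$, with $c=n$.
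\end{lemma}

\begin{proof}
Let $M$ be the normalization of the part of the nodal curve inside a Milnor ball for $(C,p)$, and let $s$ be its number of connected components. It has $r_p$ boundary circles, and each component has at least one. The Milnor fibre has Euler characteristic $r_p-2\delta_p$, so $\chi(M)=r_p-2\delta_p+2n$. Also $\chi(M)\leqslant2s-r_p$. Hence
\begin{equation}\label{eq:euler}
n\leqslant\gamma_p+s-1\leqslant\delta_p .
\end{equation}
This settles the case $k=1$, so let $k\geqslant2$.

Let $M'$ be a component of $M$, and let $\Gamma$ be the union of the branches of $C$ which correspond to its boundary circles. If $C_i$ has no branch in $\Gamma$, the argument principle shows that $f_i^*$ has $(\Gamma\cdot C_i)_p$ zeros on $M'$. The same holds for $C_0$ and $g^*$. Since $f^*=tg^*$ on $M'$, we get
\begin{equation}\label{eq:winding}
\sum_{C_i\text{ with no branch in }\Gamma}(\Gamma\cdot C_i)_p\ \leqslant\ (\Gamma\cdot C_0)_p .
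\end{equation}

Suppose $b_p=0$. By \eqref{eq:winding}, every $\Gamma$ contains a branch of each curve $C_i$ through $p$. One of these curves is smooth, so $s=1$ and $n\leqslant\gamma_p$. We conclude by \eqref{eq:list}.

Suppose $b_p>0$ and $n\geqslant c_p+b_p$. Then $c_p\leqslant2$, so $r_p\leqslant3$, and \eqref{eq:euler} gives $s\geqslant b_p+1+c_p-\gamma_p$. If $k=2$, this forces $b_p=1$ and $s=r_p$. If $k=3$, then either $b_p=1$ and $s\geqslant2$, or $b_p=2$ and $s=3$. In every case, some $\Gamma$ is a single smooth curve $C_i$ transverse to $C_0$. By \eqref{eq:winding}, $\sum_{j\neq i}(C_i\cdot C_j)_p\leqslant1$. So $p$ has type $\mathsf B$, and $n=b_p=1$.
\end{proof}

\subsection{The multiplicities}\label{s:mult}

\begin{proof}[Proof of Theorem \ref{T:universal} (i)]
Let $\cZ$ be a component of $\fW_\delta$ with tame general point. This point is a limit of $\delta$--nodal curves, with $n_p$ nodes tending to $p$, say. By Lemmas \ref{l:codim} and \ref{l:bound},
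\[
\delta=\sum n_p\leqslant\sum(c_p+b_p)\leqslant\delta .
\]
So the configuration is ordinary, with $c=\delta$.

Conversely, consider an ordinary configuration with $c=\delta$. Let $p$ be a special point with $g(p)\neq0$. After absorbing a unit in $f_1$, the nearby curves have local equation $f_1\cdots f_k=t$. This equation is preserved by changes of coordinates, and by multiplication of the $f_i$ by units with product $1$.

By the normal forms of the functions of types $A$, $D$ and $X_9$ \cite{AGV} and unique factorization, these operations bring $(f_1,\dots,f_k)$ to the member $a=0$ of one of the following families:
\[
\begin{array}{lll}
\mathsf N:&(y^2+z^2+a_1),\\
\mathsf T_m:&(y-\phi,\ y+\phi),&\phi=z^m+a_2z^{m-2}+\dots+a_m,\\
\mathsf P_m:&(y-\phi,\ y+\phi,\ z),&\phi=z^m+a_1z^{m-1}+\dots+a_m,\\
\mathsf Q:&(q+a_1y+a_2z+a_3,\ y,\ z),&q=y^2+\kappa yz+z^2 .
\end{array}
\]
The operations form a geometric subgroup of the contact group, so the unfolding theorem \cite{Damon} applies: a family whose initial velocities span the normal space
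\[
\O_p^k\Big/\Bigl\{(\vartheta f_i+v_if_i)_i:\ \sum v_i=0\Bigr\}
\]
induces every other family. As the $f_i$ are weighted homogeneous, the Euler vector field allows us to drop the condition $\sum v_i=0$. So the normal space is $T_p$. In the four cases it is $\O_p/(y,z)$, $\O_p/(y,z^{m-1})$, $\O_p/(y,z^m)$ and $\O_p/(yq_y,zq_z)$. The parameters $a$, together with $\kappa$ in the last case, give a basis of it. We may therefore regard these parameters as holomorphic functions on $\cA$ near our configuration.

Fix $t\neq0$. We look for the values of $a$ for which the model has as many nodes as the codimension of its type. For $\mathsf N$ there is one, namely $a_1=t$. For $\mathsf T_m$, the nodes correspond to the double roots of $\phi^2+t$, and Lemma \ref{l:cheb} gives $m$ values. For $\mathsf P_m$, they correspond to the double roots of $z\phi^2+t$. Lemma \ref{l:cheb}, applied to $P(s)=s\phi(s^2)$, gives $2m+1$ values. For $\mathsf Q$ with $\kappa$ general, Lemma \ref{l:16} gives $16$ values. By weighted homogeneity, these values and the corresponding nodes tend to $0$ with $t$.

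At a point of type $\mathsf B$, take $f_1$ and $f_2$ as coordinates, and let $a$ be the value of $g$ at $C_1\cap C_2$. The function $f_1f_2-tg$ has a single critical point, which is non--degenerate, with critical value $-t(a+O(t))$. So there is again one solution.

Thus the condition at $p$ defines $w(p)$ smooth sheets, each converging to $\{a=0\}$, the locus where the type of $p$ is preserved.

The module $\bigoplus T_p$ has length at most $4$. By Lemma \ref{l:codim} (i), the parameters $a$ and $\kappa$ of all the special points not of type $\mathsf B$ have independent differentials. These differentials vanish on variations of $g$, whereas the points of type $\mathsf B$ impose independent conditions on $g$. So the ordinary configurations of the given types form a manifold of codimension $\delta$. At its general point, $\kappa$ is general, $g$ does not vanish at the points of type $\mathsf N$, and $b_p=1$ at those of type $\mathsf B$.

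By Lemma \ref{l:bound}, a nearby $\delta$--nodal curve has exactly $c(p)$ nodes near each special point $p$. Each choice of one sheet for every $p$ gives one sheet of $W_{\delta,t}$. The multiplicity is therefore $\prod w(p)$.
\end{proof}

\section{Configurations with a double line}\label{S:double}

Fix a point of $\cE$. After a linear change of coordinates and a rescaling of $h$, any nearby configuration can be written with $f_1=y-l$ and $f_2=y+l$. Here $R=\{y=0\}$, and $l$ is a small linear form in the two other variables. The subvariety $\cE$ is given by $l=0$, and our curves have equation
\[
E:=(y^2-l^2)h-tg=0 .
\]
Consider a sequence of such curves converging to the given point, with $t\neq0$ tending to $0$. Put $\tau=\max(|l|,|t|^{1/2})$. We may assume that $(l/\tau,t/\tau^2)$ tends to $(\bar l,\bar t)\neq(0,0)$. Set
\[
\varphi=\bar l^{\,2}h_0+\bar t\,g_0 .
\]

\begin{lemma}\label{l:edge}
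Let $p\in R$, and suppose that $\varphi$ vanishes at $p$ to the finite order $\mu\geqslant0$. Let $n$ be the number of singular points which tend to $p$.
\begin{itemize}
\item[(i)] If $p$ is not a common zero of $h_0$ and $g_0$, then $2n\leqslant\mu$.
\item[(ii)] If $C_0$ and $C'$ meet transversely at $p$, then $2n\leqslant\mu+1$.
\end{itemize}
\end{lemma}

\begin{proof}
A singular point is a multiple zero of the restriction of $E$ to any smooth curve through it. We use a polar curve.

(i) If $h(p)\neq0$, the polar $\partial_y(E/h)=0$ is a disc on which $y=O(\tau^2)$. If $h(p)=0$, take $y$ and $z=h/g$ as local coordinates. The equation becomes $(y^2-l^2)z=t$. So the singular points lie on $y=l\,l_y$, which is again a disc with $y=O(\tau^2)$. On either disc $-E/\tau^2$ converges to $\varphi$, so $E$ has $\mu$ zeros.

(ii) Take $y$ and $z=h$ as coordinates, on a small fixed bidisc where $g_y\neq0$. The polar $E_y=0$ is the smooth annulus
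\[
2(y-l\,l_y)z=tg_y .
\]
On the boundary circle where $|z|$ is fixed, we have $y=O(\tau^2)$ and $-E/\tau^2\to\varphi$. On the circle where $|y|$ is fixed, $E/t$ tends to $(\frac12yg_y-g)|_{z=0}$, which has a simple zero at $y=0$. By the argument principle, $E$ has $\mu+1$ zeros on the annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:universal} (ii) and (iii)]
Suppose first that $h_0$ and $g_0$ have no common zero. If $\bar t=0$, then $\varphi=\bar l^{\,2}h_0$ has a single multiple root, of order at most $3$. So at most one node tends to $R$.

Hence, if $j\geqslant2$ nodes tend to $R$, we may renormalize so that $\tau=\sqrt t$ and $\bar t=1$. By Lemma \ref{l:edge}, $\bar l^{\,2}h_0+g_0\in\Delta_j$. Near a double root of this form, the restriction of $-E/t$ to the polar disc is
\begin{equation}\label{eq:disc}
(l/\tau)^2h_0+g_0+O(\tau).
\end{equation}
It has one critical value, which is holomorphic in $l/\tau$, $\tau$, $h$ and $g$. The curve has a node there exactly when this value vanishes. By the implicit function theorem, each transverse intersection with $\Delta_j$ at a general point therefore gives exactly one solution for small $t$.

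Now let $\cZ$ be irreducible of codimension $\delta$ in $\cA$, with general point in $\cE$. Apply Lemmas \ref{l:codim} and \ref{l:bound} to $(g;f_3,\dots,f_r)$, treating $f_1f_2$ as a unit off $R$. They show that the general point of $\cZ$ is ordinary with $c\leqslant\delta-2$, and that at most $c$ nodes tend to points off $R$.

Assume $c=\delta-2$. Then $\cZ$ is either a component of $\overline\cE$, or the hypersurface in such a component defined by one special point off $R$. In both cases $g_0$ is general. By Lemma \ref{l:binary} (i), exactly two nodes must tend to $R$, and this happens on $\eps_d$ sheets converging to $\{l=0\}$. If $\delta=3$, we intersect these with the $w$ sheets of \S\ref{s:mult}, which are transverse to them. This proves (ii).

In the remaining case, $\delta=3$ and all three nodes tend to $R$. If $h_0$ and $g_0$ have no common zero, then $\bar l^{\,2}h_0+g_0\in\Delta_3$. By Lemma \ref{l:binary} (ii), such components contribute $32\binom{d-3}3$ points on a general line.

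Otherwise, the point is general among those where $h_0$ and $g_0$ have a common zero $p$. A general line contains $d-2$ such points, and we claim that each has multiplicity $2\eps_{d-1}$. The curves $C_0$ and $C'$ are transverse at $p$. Write $h_0=\zeta h_1$ and $g_0=\zeta g_1$, with $\zeta$ linear and $g_1$ general. By Lemma \ref{l:edge}, three nodes can tend to $R$ only if
\[
\varphi/\zeta=\bar l^{\,2}h_1+\bar t\,g_1\in\Delta_2 .
\]
So we may again take $\tau=\sqrt t$, and $\bar l$ is one of the $\eps_{d-1}$ solutions given by Lemma \ref{l:binary} (i). As $\varphi/\zeta$ is a general point of $\Delta_2$, it does not vanish at $p$. Two nodes tend to its double roots, and the third tends to $p$.

Replace $g$ by $g+\eta g'$, with $g'(p)=1$ and $\eta$ small, and use the coordinates $y$ and $z=h$. Put $Y_0^2=(\bar l^{\,2}+g_z)(p)$. This is non--zero because $\varphi$ has a simple zero at $p$. At a singular point near $p$, the equations $E_z=0$, $E_y=0$ and $E=0$ give in turn
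\[
y^2/t\to Y_0^2,\qquad z=O(\tau),\qquad \eta=O(\tau).
\]
Substituting $(y,z,\eta)=\tau(Y,Z,\bar\eta)$, we find
\[
E/\tau^3\ \longrightarrow\ (Y^2-Y_0^2)Z-g_y(p)Y-\bar\eta .
\]
This function of $(Y,Z)$ has two critical points. They are non--degenerate, with distinct critical values $\mp g_y(p)Y_0-\bar\eta$. We combine the vanishing of one of these with the two equations coming from \eqref{eq:disc}, whose limits do not involve $\bar\eta$. The implicit function theorem gives exactly two solutions $(l,\eta)$ for each $\bar l$. This proves the claim, and (iii).
\end{proof}

\section{Degeneration to a union of surfaces}\label{S:surfaces}

Let $F_i$ be an equation of $X_i$. On a standard affine chart $Y$ of $\check\P^3$, the planes are identified with a fixed $\P^2$ by projection. So each $H\in Y$ defines a configuration $(G|_H;F_1|_H,\dots,F_r|_H)$.

\begin{lemma}\label{l:planes}
If $H$ is not a face, this configuration is tame when $H$ contains no edge, and has a double line otherwise.
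\end{lemma}

\begin{proof}
Plane sections of a smooth surface of degree at least $2$ are reduced, since its Gauss map is finite. So each $C_i$ is reduced. If $C_i$ and $C_j$ share a component, then $H$ contains the irreducible curve $R_{ij}$, whose homogeneous ideal is $(F_i,F_j)$. As $H$ is not a face, $F_i$ and $F_j$ are both linear, and $R_{ij}$ is an edge. Two coplanar edges span a face, so $H$ contains at most one edge. The other components meet it in $d-2$ distinct points.

Finally, the differentials of those $F_i$ which vanish at a given point are independent. Their restrictions to $H$ therefore satisfy at most one relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $B$ be the space of all $(G;F_1,\dots,F_r)$. The restriction map $Y\times B\to\cA$ is linear and surjective for each $H$, so it is smooth. By Lemma \ref{l:pullback}, $\fV_\delta$ is the pull--back of $\fW_\delta$, with unchanged multiplicities. By Lemma \ref{l:planes}, only the components listed in Theorem \ref{T:universal} can contribute.

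Those in part (iii) of that theorem do not. Indeed, on an edge the form $g_0$ is the restriction of $G$, whichever plane through the edge is chosen. So it is prime to $h_0$, and Lemma \ref{l:binary} (i) applies. Parts (i), (ii) and (iv) give the three items of Theorem \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:planes}]
If all the $X_i$ are planes, the special points are marked points, of type $\mathsf B$ or $\mathsf P_1$. So every plane other than a face is ordinary. By Lemma \ref{l:codim} (ii) and a dimension count, $c(H)\leqslant3$ if $H$ contains no edge, and $c(H)\leqslant1$ if it contains one. There are finitely many planes with $c(H)=3$, so three marked points are collinear only if they lie on an edge.

The list now follows from Theorem \ref{T:main}. The multiplicity of a face is given by Theorem \ref{T:curves} with $\lambda=e$ and $\nu=\binom e2$.
\end{proof}

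\begin{remark}
Salmon's formulae (see \cite{Dedieu}) provide an independent check. For $d=5$, the three kinds of planes in the case $\delta=3$ of Theorem \ref{T:planes} contribute $28700$, $8640$ and $5\cdot3847$. The total is $56575$, the number of tritangent planes to a general quintic.
\end{remark}

\section{Plane curves through points in special position}\label{S:curves}

We prove Theorem \ref{T:curves}. Fix general forms $f_2,\dots,f_r$ with product $h$, and let $f_1=L$ be linear. If $L\neq0$, the configuration is tame, unless $L$ is a component of $K$, in which case it has a double line. So Theorem \ref{T:universal} and Lemma \ref{l:pullback} describe all the limits which occur below.

\subsection{The special lines}

We set
\[
D=de,\qquad n=\nu+e,\qquad k=e-\lambda,\qquad m=e(e-1)-2\nu .
\]
Thus $n$ is the number of crossings of $L+K$ for a general line $L$, and $m$ is the class of $K$. From now on, a tangent line is never a component of $K$.

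By Lemma \ref{l:codim}, a line not contained in $K$ has $\sum c_p\leqslant2$. Equality holds for the following lines.
\begin{center}
\begin{tabular}{l|l|c|c}
line & number & weight & crossings\\ \hline
bitangent & $\beta=\frac12(m^2-10m+8k)$ & $4$ & $n-4$\\
flex tangent & $\iota=3(m-k)$ & $3$ & $n-3$\\
tangent at a node & $\theta=2\nu-\lambda(e-1)$ & $5$ & $n-4$\\
through a node, tangent elsewhere & $\sigma=\nu m-2\theta$ & $6$ & $n-5$\\
through two nodes & $\pi=\binom\nu2-\lambda\binom{e-1}2$ & $9$ & $n-6$
\end{tabular}
\end{center}
The first two numbers come from the Pl\"ucker formulae for the union of the non--linear components, which has degree $k$ and class $m$. For the others, note that each line component contains $e-1$ nodes.

When $L$ runs through the tangent lines, the moving crossings sweep out a cycle of degree $u=em-2k$. When it runs through the $\nu$ pencils centred at the nodes, they sweep out a cycle of total degree $v=\nu e-\lambda(e-1)$.

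\subsection{One and two nodes}

Fix a general $g$. The set of $L$ with $Lh-tg\in\Sigma_\delta$ is the variety of Theorem \ref{T:curves}, scaled by $t$. Its limit is a cone of degree $N_\delta(K)$. For $\delta=1$, this cone consists of the lines through a zero of $g$ on $K$, the tangent lines, and the lines through a node. Hence
\[
N_1=D+2m+3\nu .
\]
For $\delta=2$ we sort the lines by their number of points of type $\mathsf B$, and add the line components. We obtain
\[
N_2=\binom D2-\lambda\binom d2+2du+3dv+4\beta+3\iota+5\theta+6\sigma+9\pi+\lambda\eps_d .
\]
These expressions simplify to $\alpha_1$ and $\frac12(\alpha_1^2+\alpha_2)$.

\subsection{Three nodes}

Now let $g$ vary too. For $t\neq0$ the linear map $(L,g)\mapsto Lh-tg$ is surjective. So the preimage of $\overline\Sigma_3$ is a cone of degree $\deg\Sigma_3$ in $\cS_1\times\cS_d$. By Roberts' formula, valid for $d\geqslant3$ \cite{KP},
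\begin{equation}\label{eq:roberts}
6\deg\Sigma_3=27e^6-378e^4+297e^3+1380e^2-1968e+450 .
\end{equation}
The limit cone is invariant under separate scalings of $L$ and $g$. Its degree is therefore the sum of its bidegrees:
\[
\deg\Sigma_3=M_0+M_1+M_2+M_3 .
\]
Here $M_j$ is the weighted number of its points with $L$ and $g$ in general affine subspaces of dimensions $3-j$ and $j$. Theorem \ref{T:universal} (iv) gives $M_0=N_3(K)$. It remains to compute the other terms.

We use the following standard count. Suppose that $n'$ points move in a complete one--parameter family and sweep out a cycle of degree $x$. Evaluate $j$ general forms of degree $d$ at $j$ of these points, where $j=2$ or $3$. Summed over all $j$--element subsets, the resulting determinants have $\binom{n'-1}{j-1}dx$ zeros. By Bertini's theorem, the zeros at which the $j$ points are distinct are simple, and avoid any given finite set of parameters.

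The other zeros are subtracted as follows. Let $s$ be a local parameter of the family. If two points collide, at distance of order $s^\alpha$, each subset containing both accounts for $\alpha$ zeros. If three points collide as a non--degenerate triangle of size $s$, their determinant has order $2$, one less than the sum over the three pairs. Half--integers cause no difficulty, because the product of the squares of the determinants is single--valued.

\medskip\noindent\emph{The term $M_3$.} The line is fixed and general, and $C_0$ passes through three crossings. So $M_3=\binom n3$.

\medskip\noindent\emph{The term $M_2$.} The line moves in a general pencil. If it is tangent to $K$ or contains a node, then $C_0$ passes through two crossings. Otherwise $C_0$ passes through three. In the last count, each tangent gives a collision with $\alpha=\frac12$, and each node gives a triple collision. Hence
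\[
M_2=2m\binom{n-2}2+3\nu\binom{n-3}2+D\binom{n-1}2-(n-2)\Bigl(\frac m2+3\nu\Bigr)+\nu .
\]

\medskip\noindent\emph{The term $M_1$.} The line is arbitrary and $C_0$ moves in a general pencil. There are six contributions.

(a) The line is one of those in the table, and $C_0$ contains one crossing. This gives
\[
4\beta(n-4)+3\iota(n-3)+5\theta(n-4)+6\sigma(n-5)+9\pi(n-6).
\]

(b) The line is a component of $K$. There are $\nu-e+1$ nodes off it, so Theorem \ref{T:universal} (ii) and (iii) give
\[
\lambda\bigl(\eps_d(\nu-e+1)+\eps'_d\bigr).
\]

(c) The line is tangent to $K$, and $C_0$ contains two of the $n-2$ crossings. A bitangent occurs twice in this family, each time with a collision $\alpha=\frac12$. A tangent through a node, touching elsewhere, gives three colliding pairs with $\alpha=1$. A tangent at a node gives one pair with $\alpha=2$. We get
\[
2\bigl((n-3)du-\beta-3\sigma-2\theta\bigr).
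\]

(d) The line contains a node, and $C_0$ contains two of the $n-3$ crossings. A tangency away from that node gives $\alpha=\frac12$. A line through two nodes occurs in two pencils, each time with three pairs $\alpha=1$. A line component occurs in $e-1$ pencils, each time with $e-2$ pairs $\alpha=1$. We get
\[
3\Bigl((n-4)dv-\frac\sigma2-6\pi-\lambda(e-1)(e-2)\Bigr).
\]

In the two remaining cases $C_0$ contains three crossings. At most one of them is a node of $K$, since the pencil is general.

(e) One of them is a node of $K$. This determines $C_0$. The line joins two of the $D-2$ other points of $C_0\cap K$, not on a common line component. This gives
\[
\nu\binom{D-2}2-\lambda\Bigl(\nu\binom d2-e(e-1)\Bigr).
\]

(f) All three lie on $L$. We must count collinear triples among the $D$ moving points of $C_0\cap K$. We use the determinants of their homogeneous coordinates. Collinearity defines a reduced divisor in the space of triples not contained in a line component. So for a general pencil, the zeros given by distinct points are again simple.

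The collisions come from the tangencies of $C_0$ with $K$, with $\alpha=\frac12$, and from the nodes of $K$, with $\alpha=1$. In both cases the tangent to $C_0$ contains no third point of $C_0\cap K$, so the order of vanishing is $\alpha$. By Hurwitz's formula, these exponents add up to $D-1+\binom{e-1}2$.

Each line component requires two corrections. The triples contained in it must be left out, and their formal contribution is $\binom e2-(d-2)(d-1)=-\binom e2$. We must also discard the $(e-1)\binom e2$ simple zeros at which two points lie on it and the third crosses it at a node. The result is
\[
e\binom{D-1}2-(D-2)\Bigl(D-1+\binom{e-1}2\Bigr)-\lambda(e-2)\binom e2 .
\]

\medskip
We now add $M_3$, $M_2$ and (a)--(f), substituting $\nu=n-e$, $D=e^2+e$ and $m=D-2n$. This gives
\begin{align*}
6(M_1+M_2+M_3)={}&n^3+(21-9e^2)n^2+(27e^4-156e^2+60e+158)n\\
&-99e^4+117e^3+516e^2-768e\\
&+4\lambda(2e-3)(2e-5)(2e-7).
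\end{align*}
Subtracting from \eqref{eq:roberts}, we obtain $6N_3=\alpha_1^3+3\alpha_1\alpha_2+\alpha_3$. This proves Theorem \ref{T:curves}.\hfill$\square$

\begin{remark}
For a triangle, $(M_1,M_2,M_3)=(237,114,20)$ and $N_3=675-371=304$. A conic plus a line gives $392$, and a smooth cubic gives $620$.
\end{remark}

\section{Irreducibility of Severi varieties and the monodromy action}\label{S:irr}

Let $d\geqslant4$ and $\cB=|\O_{\P^3}(d)|$. We consider pairs $(H,Z)$, where $H$ is a plane and $Z\subset H$ is a scheme of one of three kinds:
\begin{itemize}
\item[(1)] two double points;
\item[(2)] a scheme with ideal $(y^2,yz^2,z^3)$ in affine coordinates, which imposes a cusp;
\item[(3)] three non--collinear double points.
\end{itemize}
For each kind the pairs form an irreducible variety, and $Z$ imposes independent conditions on forms of degree at least $3$. Hence $I=\{(S,H,Z):Z\subset S\}$ is smooth and irreducible. Its general fibre $I_S$ over $\cB$ is birational to the curve of binodal sections in case (1), and to the curve of cuspidal sections in case (2).

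In case (3), $I_S$ is the set of tritangent planes. Indeed, the family of plane sections of a general $S$ is transverse to $\Sigma_3$. This says that the three nodes impose independent conditions on linear forms, so they are not collinear.

\begin{lemma}\label{l:pairs}
The open subset $U\subset I\times_\cB I$ where $Z_2\cap H_1=\emptyset$ is irreducible.
\end{lemma}

\begin{proof}
The multiples of an equation of $H_1$ vanish on $Z_1$. They take arbitrary values on $Z_2$, because $d-1\geqslant3$. So $Z_1\cup Z_2$ imposes independent conditions in degree $d$, and $U$ is a projective bundle over an irreducible variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:irr} (i)]
Let $\Gamma_1,\Gamma_2$ be components of $I_S$, possibly equal. Along $\Gamma_2$, each point of $Z_2$ moves on $S$, since it determines the tangent plane $H_2$. It describes a curve which is not a line, and which therefore lies in at most one plane. So $U$ meets $\Gamma_1\times\Gamma_2$.

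It follows that only one component of $I\times_\cB I$ dominates $\cB$. If $I_S$ were reducible, the pairs lying on one component and the pairs lying on different components would give at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:irr} (ii)]
Following Harris \cite{Harris}, we show that the group is doubly transitive and contains a transposition.

\smallskip\noindent\emph{Double transitivity.} Let $H_1\neq H_2$ be tritangent planes of a general $S=\{F=0\}$, with equations $\ell_1,\ell_2$. Let $p_1,p_2,p_3$ be the points of contact of $H_1$. By Lemma \ref{l:pairs}, it is enough to show that no point of contact $q$ of $H_2$ lies on $H_1$.

Suppose that $q\in H_1$. Since $S$ is general, all incidences of this kind persist in the deformation $F+s\ell_2A$, where $A$ is any form of degree $d-1$. This deformation fixes $H_2$ and its points of contact. The first order variation $\dot\ell_1$ satisfies
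\[
\dot\ell_1(p_i)=\kappa_i\,\ell_2(p_i)A(p_i),\qquad\kappa_i\neq0 .
\]
As $\dot\ell_1(q)=0$ for every $A$, the point $q$ is in the span of those $p_i$ which lie on $H_2$. Also $q\neq p_i$, because $S$ is smooth. So two of the $p_i$, say $p_1$ and $p_2$, lie on the line $H_1\cap H_2$.

By symmetry, two points of contact of $H_2$ lie on this line too. The line is therefore fixed in the deformation. So is its intersection with the surface, and hence so are $p_1$ and $p_2$. Choose $A$ with $A(p_1)=0$ and $A(p_2)\neq0$. The tangent plane stays fixed at $p_1$ and moves at $p_2$, a contradiction.

\smallskip\noindent\emph{A transposition.} As for quartics (see \cite{Saini}), we let one node become a cusp. Take a smooth $S=\{F=0\}$ and a plane $H$ such that $H\cap S$ has two nodes, one ordinary cusp, and no other singularity. We require that the three points be non--collinear, and that the cuspidal tangent miss the nodes. For $d=4$, such a section is
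\[
x^2y^2+y^2z^2+z^2x^2+xyz(ax+by+2z)=0
\]
with $a,b$ general. For larger $d$, one exists by Bertini's theorem. The singular scheme $Y$ of the section has length $4$, and no line meets it in length at least $3$.

The planes which remain tangent to $S$ near the two nodes form a smooth curve. Since the three points are not collinear, this curve deforms the cusp as $y^2+z^3+s\cdot(\text{unit})$. Hence $I_S$ has length $2$ at $H$. So $I\to\cB$ is locally a double cover, branched along a smooth hypersurface germ $\mathcal D$, over which the cusp persists. We may take $S$ general in $\mathcal D$.

Call a plane \emph{bad} for a surface if the section is a limit of trinodal curves, but is not trinodal with non--collinear nodes. A general surface has no bad plane. So near $S$, every surface with a bad plane lies in $\mathcal D$.

Suppose that $S$ has a bad plane $H'=\{\ell'=0\}$ different from $H$. It remains bad for $F+s\ell'A$, so $\ell'A$ is tangent to $\mathcal D$ for every $A$. Any vector tangent to $\mathcal D$ is in the image of the differential of $I\to\cB$. It therefore restricts on $Y$ to $\dot\ell\,\partial F$, where $\dot\ell$ is a linear form on $H$, and the normal derivative $\partial F$ is a unit on $Y$.

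Now $\ell'$ does not vanish at all three points of $Y$. So we can choose $A$ such that $\ell'A$ is non--zero on $Y$, but vanishes on a subscheme of length $3$. Then $\dot\ell$ vanishes on that subscheme, so $\dot\ell=0$, a contradiction.

Thus $H$ is the only bad plane of $S$. A small loop around $\mathcal D$ exchanges the two tritangent planes near $H$ and fixes all the others.
\end{proof}

\end{document}
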